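# The exact value of lookahead in online convex optimization with quadratic switching costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online optimization with strongly convex stage costs, quadratic switching costs and a prediction window of length $W$. We determine the optimal competitive ratio exactly for every $W\ge1$. An explicit algorithm attains it with $W$ proximal steps and one stage minimization per round, and needs no smoothness. We also determine the minimax dynamic regret, as a function of the squared path length, within a factor of 8. This closes the exponential gap between the upper and lower bounds of Li, Qu and Li. Finally, we give a gradient-only algorithm that stays within their oracle budget and has a strictly better decay rate than the known receding horizon gradient methods.

## 1. Setting and results

Fix $\alpha,\beta>0$, an integer $W\ge1$ and $x_0\in\mathbb R^n$. The stage costs $f_1,\dots,f_T:\mathbb R^n\to(-\infty,\infty]$ are proper, closed and $\alpha$-strongly convex. Infinite values encode convex constraints, which may vary with $t$. In round $t$ the player knows $f_1,\dots,f_{\min(t+W-1,T)}$ and chooses $x_t$. The total cost is

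$$C(x)=\sum_{t=1}^T\Big(f_t(x_t)+\frac\beta2\|x_t-x_{t-1}\|^2\Big).$$

Write $\mathrm{OPT}=\min C$ and $\mathrm{Reg}=C(x)-\mathrm{OPT}$. An algorithm is *$c$-competitive* if $\mathbb E\,C(x)\le c\,\mathrm{OPT}$ on every instance with nonnegative stage costs.

Let $\theta_t$ be the feasible minimizer of $f_t$, and let $\theta_0=x_0$. Define

$$P=\sum_{t=1}^T\|\theta_t-\theta_{t-1}\|,\qquad S=\sum_{t=1}^T\|\theta_t-\theta_{t-1}\|^2,\qquad \rho=\frac{\sqrt{1+4\beta/\alpha}-1}{\sqrt{1+4\beta/\alpha}+1}.$$

Equivalently, $\rho\in(0,1)$ solves $\rho+1/\rho=2+\alpha/\beta$.

### Previous results

**Regret.** Li, Qu and Li [1] consider $l$-smooth costs with bounded gradients on a convex set of diameter $D$. Put $Q_f=(l+4\beta)/\alpha$. Their algorithm RHAG uses $W+1$ projected gradient evaluations per round and has regret $O\big((1-Q_f^{-1/2})^WP\big)$.

They also prove a lower bound [1, Theorem 4]. If $1\le W\le T/2$ and $0\le L_T\le DT$, then every deterministic algorithm has regret at least

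$$\frac{\alpha^3(1-\rho)^2}{96(\alpha+\beta)^2}\,\rho^{2W}L_T\min(D,L_T)\tag{1}$$

on some quadratic instance with $l=\alpha$, gradient bound $\alpha D$ and $P\le L_T$.

For unconstrained problems, Li, Chen and Li [2] use triple momentum, which improves the decay to $(1-Q_f^{-1/2})^{2W}$. The underlying offline method has recently been extended to composite problems [3]. Senapati, Shenai and Rajawat [4] obtain exponential decay for nonsmooth Lipschitz costs with an unaccelerated method, using $W$ proximal steps and one stage minimization per round.

These bounds exceed (1) by a factor exponential in $W$. Even for $l=\alpha$, as $\beta/\alpha\to\infty$, the exponents in [1] and [2] are only a quarter and a half of the exponent in (1).

**Competitive ratio.** For $W=1$, Goel, Lin, Sun and Wierman [5] prove that the optimal ratio is $\frac12(1+\sqrt{1+4\beta/\alpha})$. He et al. [6] determine its analogue under quadratic growth, also for $W=1$. For longer windows, the known upper bounds are $1+O(1/W)$ [7] and, for smooth costs, $1+O(\lambda^W)$ with some $\lambda<1$ [8, 9]. The lower bound in [9] matches only up to a constant factor in the window length.

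### New results

**Theorem 1 (exact competitive ratio).** *For every $W\ge1$, the optimal competitive ratio is*

$$c_W=\frac{1+\rho^{2W-1}}{1-\rho^{2W}}.$$

*A deterministic algorithm attains it. Per round, it uses one stage minimizer, $W$ proximal steps on single stage costs, and $O(W)$ vector operations. No randomized algorithm does better, even for one-dimensional quadratic costs.*

As in [1, 4], operation counts exclude the start-up in round 1, when $W$ functions arrive at once. The case $W=1$ recovers [5]. To my knowledge, every case $W\ge2$ is new. If $\beta/\alpha\to\infty$ and $W\sqrt{\alpha/\beta}\to w>0$, then $c_W\to\coth w$.

**Theorem 2 (minimax regret).** *With the same work per round, one can guarantee*

$$\mathrm{Reg}\le\beta\rho^{2W-1}S.$$

*Conversely, let $S_0>0$ and let $T$ be sufficiently large. Every randomized algorithm has expected regret at least $\frac18\beta\rho^{2W-1}S_0$ on some instance $f_t(x)=\frac\alpha2(x-\theta_t)^2$ on $\mathbb R$ with $S\le S_0$.*

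On a set of diameter $D$ we have $S\le P\min(D,P)$. Combining Theorem 2 with (1), the minimax regret in the setting of (1) is

$$\Theta\big(\alpha\rho^{2W}L_T\min(D,L_T)\big),$$

with constants depending only on $\beta/\alpha$. This holds for every $l\ge\alpha$ and every gradient bound of at least $\alpha D$.

**Theorem 3 (gradients only).** *Suppose each $f_t$ is $\alpha$-strongly convex and $l$-smooth on $\mathbb R^n$, and decisions must lie in a closed convex set $X\ni x_0$. Let $r\in(0,1)$ be the unique solution of*

$$(1-r)^2\big(l+(2-r)\beta\big)=\alpha.\tag{2}$$

*For $W\ge2$, an algorithm using at most $W$ gradients and $W+1$ projections per round achieves*

$$\mathrm{Reg}\le4(l/\alpha)^3(l+2\beta)\,r^{2W-3}S.$$

Here $r<1-\sqrt{\alpha/(l+2\beta)}<1-Q_f^{-1/2}$, so the decay is strictly faster than in [1, 2] for all parameters. If $l=\alpha$, then $r=\rho$, which is optimal. For $l>\alpha$, I do not claim that $r$ is optimal under this oracle budget.

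**Method.** The algorithm fixes each decision gradually, one fraction in each round in which its cost is visible. A quadratic potential certifies that the unfixed fractions can be completed competitively against every comparator.

The backward sweep through the window comes from [1]. Averaging successive plans appears in committed horizon control [10]. The quadratic lower models are in the spirit of the estimate sequences of Nesterov [11] and Güler [12].

**Conventions.** Translate so that $x_0=0$. Every trajectory has zeroth entry $0$. Scalar matrices act blockwise on sequences of vectors. In Sections 2 and 3 we divide all costs by $\beta$, so that

$$\beta=1,\qquad \alpha=\rho+1/\rho-2=(1-\rho)(1/\rho-1).$$

## 2. The optimal algorithm

Put $c=c_W>1$ and $\phi_t=f_t-\frac\alpha2\|\cdot\|^2$, which is convex. Define

$$\sigma_k=\frac{1-\rho^{2k}}{1-\rho^{2W}}\quad(0\le k\le W),\qquad \sigma_{-1}=0.$$

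Then $0=\sigma_0<\dots<\sigma_W=1$, and

$$\sigma_k/\rho-\rho\sigma_{k-1}=\frac{1/\rho-\rho}{1-\rho^{2W}}\qquad(1\le k\le W).\tag{3}$$

### 2.1 State and schedule

For each index $i$, the algorithm stores a number $\tau_i$, initially $1$, and a vector $b_i$, initially $0$. The number $\tau_i$ is the fraction of $x_i$ that is not yet fixed. Once $f_i$ has been read, the algorithm also stores an affine function $m_i$.

Let $R$ be the number of costs read and $N$ the number of variables. Initially $R=0$ and $N=1$. For $y=(y_1,\dots,y_N)$, define $J$ and the symmetric matrix $H$ by

$$J(y)=\tfrac12\langle y,Hy\rangle=\frac12\sum_{i=1}^N\|y_i-y_{i-1}\|^2+\frac\alpha2\sum_{i=1}^R\|y_i\|^2.$$

With $\Lambda=\operatorname{diag}(\tau_1,\dots,\tau_N)$, the potential is

$$\Phi(y)=cJ(y)-J(\Lambda y+b)+\sum_{i=1}^Rm_i(y_i).$$

It is quadratic, with Hessian $M=cH-\Lambda H\Lambda$. One should read $\Lambda y+b$ as the completion of the current plan against the comparator $y$.

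The algorithm runs phases $s=1,\dots,T+W-1$. Phase $s$ has three steps.

1. If $s\le T$, read $f_s$, set $R=s$ and $N=s+1$, and put
$$m_s(y)=(c-1)\frac\alpha2\big(\|y-\theta_s\|^2-\|y\|^2\big).$$
If $s=T+1$, delete the last variable by setting $N=T$.
2. For $k=W,W-1,\dots,1$, let $i=s-W+k$. If $1\le i\le T$, perform $\mathrm{Commit}(i,\sigma_k-\sigma_{k-1})$.
3. If $s\ge W$, play $x_{s-W+1}=b_{s-W+1}$.

Thus $x_t$ is played in phase $t+W-1$ and uses only permitted information.

**Commit$(i,\delta)$.** Let $\hat y$ minimize $\Phi$, and put $\hat z=\Lambda\hat y+b$. Let $v\in\mathbb R^N$ minimize $v^\top Mv$ subject to $v_i=1$. Compute

$$
\begin{aligned}
\gamma&=v^\top Mv/\delta+(H\Lambda v)_i,\\
u&=\arg\min_{w}\Big\{\phi_i(w)+\langle(H\hat z)_i,w\rangle+\frac\gamma2\|w-\hat y_i\|^2\Big\},\\
h&=-(H\hat z)_i-\gamma(u-\hat y_i).
\end{aligned}
$$

Optimality of $u$ gives $h\in\partial\phi_i(u)$. Update

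$$\tau_i\leftarrow\tau_i-\delta,\qquad b_i\leftarrow b_i+\delta u,\qquad m_i\leftarrow m_i+\delta\langle h,\cdot-u\rangle.$$

We show next that $M\succ0$ and $\gamma>\alpha$. The operation is therefore well defined, and $u$ is one proximal step on $f_i$ with step size $1/(\gamma-\alpha)$.

### 2.2 The potential is strictly convex

At all times $\tau_j=\sigma_{k_j}$ for some labels $k_j\in\{0,\dots,W\}$. Just before the commit at $i=s-W+k$, the labels are

$$k_j=\max(0,k+j-i)\quad(j\le i),\qquad k_j=k+j-i-1\quad(i<j\le N).\tag{4}$$

The commit lowers $k_i$ by one. Hence at all times $k_j-k_{j-1}\in\{0,1\}$, and $k_N=W$ whenever $N=R+1$.

**Lemma 4.** *At all times, $M$ is positive definite.*

*Proof.* For $0\le k\le W$, define

$$a_k=c-\sigma_k^2,\qquad e_k=c-\sigma_{k-1}\sigma_k,\qquad p_k=a_k-\rho e_k,\qquad q_k=p_k+\alpha a_k.$$

Then $e_k\ge a_k>0$. Substituting the value of $c$ gives

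$$p_W=(1-\rho)c-1+\rho\sigma_{W-1}=0,$$

so $q_W>0$.

For $1\le k<W$, (3) gives $(\rho+1/\rho)\sigma_k=\sigma_{k+1}/\rho+\rho\sigma_{k-1}$. Using this, or $\sigma_0=0$ when $k=0$, we obtain

$$q_k=\frac{e_{k+1}}\rho-a_k=\Big(\frac1\rho-1\Big)\Big[c-\frac{(1-\rho^{2k})(1+\rho^{2k+1})}{(1-\rho^{2W})^2}\Big]\qquad(0\le k<W).\tag{5}$$

The function $(1-\xi)(1+\rho\xi)$ decreases on $[0,1]$. So the numerator in the bracket is at most $(1-\rho^{2W-2})(1+\rho^{2W-1})$, which is less than $c(1-\rho^{2W})^2$. Thus $q_k>0$ for all $k$. Together with $e_k\ge a_k$, this gives

$$-(1/\rho-1)a_k\le-\alpha a_k<p_k\le(1-\rho)a_k.\tag{6}$$

For labels $j\in\{k-1,k\}$, consider the binary quadratic form

$$E_{j,k}(\xi,\eta)=q_j\xi^2+c(\eta-\xi)^2-(\sigma_k\eta-\sigma_j\xi)^2-p_k\eta^2.$$

Its $\eta^2$ coefficient is $\rho e_k>0$. By (5),

$$E_{k-1,k}(\xi,\eta)=\frac{e_k}\rho(\xi-\rho\eta)^2,\qquad E_{0,0}(\xi,\eta)=\frac c\rho(\xi-\rho\eta)^2.\tag{7}$$

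The determinant of $E_{k,k}$ is

$$(q_k+a_k)(a_k-p_k)-a_k^2=\big((1-\rho)a_k-p_k\big)\big(p_k+(1/\rho-1)a_k\big),$$

which is nonnegative by (6). So all these forms are positive semidefinite.

Set $k_0=k_1$. Since $q_k-p_k=\alpha a_k$, every $v\in\mathbb R^N$ satisfies

$$v^\top Mv=\sum_{j=1}^NE_{k_{j-1},k_j}(v_{j-1},v_j)+\lambda v_N^2.\tag{8}$$

Here $\lambda=p_W=0$ if $N=R+1$, and $\lambda=q_{k_N}>0$ if $N=R$. Every term is nonnegative. If $j$ is the first index with $v_j\ne0$, then the $j$th term is positive. ∎

**Lemma 5.** *In every commit, $\gamma>\alpha$.*

*Proof.* The vector $v$ minimizes (8) subject to $v_i=1$. We first bound its two neighbouring entries.

By (4), (7) and $v_0=0$, each term of (8) with $j\le i$ is a positive multiple of $(\rho^jv_j-\rho^{j-1}v_{j-1})^2$. The minimizing sequence $\rho^jv_j$ therefore increases from $0$ to $\rho^i$. Hence $v_{i-1}\le\rho$.

If $i<N$, minimizing over $v_{i+2},\dots,v_N$ leaves $E_{k,k}(1,v_{i+1})$ plus a nonnegative multiple of $v_{i+1}^2$. Hence $v_{i+1}\le a_k/(\rho e_k)$.

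The vector $Mv$ is supported on coordinate $i$, so $v^\top Mv=(Mv)_i$. Using (4),

$$\delta\gamma=c(Hv)_i-\sigma_{k-1}(H\Lambda v)_i=\alpha e_k+(e_k-a_{k-1}v_{i-1})+e_k(1-v_{i+1}),$$

where the last term is absent if $i=N$.

The middle term is at least $e_k-\rho a_{k-1}=\rho q_{k-1}>0$. Also $e_k\ge1-\sigma_{k-1}\ge\delta$. This settles the case $i=N$. If $i<N$, then

$$\delta\gamma\ge(\rho+1/\rho)e_k-\rho a_{k-1}-a_k/\rho=\delta(\sigma_k/\rho-\rho\sigma_{k-1}).$$

By (3), this exceeds $\delta\alpha$. ∎

### 2.3 The potential stays nonnegative

**Lemma 6.** *At all times, $\Phi\ge0$.*

*Proof.* Initially $\Phi=\frac{c-1}2\|y_1\|^2$. Reading $f_s$ adds

$$\frac{c-1}2\big(\alpha\|y_s-\theta_s\|^2+\|y_{s+1}-y_s\|^2\big)\ge0.$$

Deleting the last variable removes the terms

$$\tfrac c2\|y_{T+1}-y_T\|^2-\tfrac12\|y_{T+1}-\tau_Ty_T-b_T\|^2.$$

Their sum is nonpositive at $y_{T+1}=y_T$, so deletion preserves nonnegativity.

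Now let a commit change $\Phi$ to $\Phi'$. Define $y^\circ_j=\hat y_j+v_j(u-\hat y_i)$, so that $y_i^\circ=u$. The commit changes neither $z^\circ=\Lambda y^\circ+b$ nor $m_i(y_i^\circ)$. Hence $\Phi'(y^\circ)=\Phi(y^\circ)\ge0$.

It remains to show that $y^\circ$ minimizes $\Phi'$. Since $\nabla\Phi(\hat y)=0$, the gradient $\nabla\Phi(y^\circ)$ vanishes outside block $i$. In block $i$ it equals $(v^\top Mv)(u-\hat y_i)$. In general,

$$\nabla_j\Phi(y)=c(Hy)_j-\tau_j\big(H(\Lambda y+b)\big)_j+\nabla m_j.$$

So at $y^\circ$ the commit changes only block $i$ of the gradient, adding $\delta((Hz^\circ)_i+h)$. That block becomes

$$\delta\big[\gamma(u-\hat y_i)+(H\hat z)_i+h\big]=0.$$

By Lemma 4, $\Phi'$ is convex, so $y^\circ$ minimizes it. ∎

### 2.4 Proof of the upper bound in Theorem 1

Assume $f_t\ge0$. At the end, delete the variable $y_{T+1}$ if it is still present.

Now $\tau_t=0$ for every $t$. Summing over the commits at $t$, we have $x_t=\sum\delta u$ and $\sum\delta=1$.

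Strong convexity and nonnegativity give $f_t(y)\ge\frac\alpha2\|y-\theta_t\|^2$. So the initial value of $m_t$ is at most $(c-1)\phi_t$. The subgradient inequality and Jensen's inequality then give

$$m_t(y)\le(c-1)\phi_t(y)+\sum\delta\big(\phi_t(y)-\phi_t(u)\big)\le c\phi_t(y)-\phi_t(x_t).$$

By Lemma 6, every trajectory $y$ satisfies

$$0\le\Phi(y)\le cC(y)-C(x).$$

Hence $C(x)\le c_W\mathrm{OPT}$.

For the operation count, note that $M$ is tridiagonal and that a commit needs $\hat y$ and $v$ only at $i-1,i,i+1$. Terms to the left of the window never change, so their variables can be eliminated permanently. In each phase, perform one left-to-right Gaussian elimination through the window, and maintain the right-to-left elimination during the sweep. A commit changes only terms involving $y_i$, so this takes $O(W)$ vector operations per phase. ∎

## 3. Lower bounds and regret

### 3.1 Proof of the lower bound in Theorem 1

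We use the instance that [5] uses for $W=1$. For $k\ge1$, let

$$\pi_k=\min\Big\{\sum_{j=1}^k(y_j-y_{j-1})^2+\alpha\sum_{j=1}^{k-1}y_j^2:\ y_0=0,\ y_k=1\Big\}.$$

The minimizer solves $y_{j+1}+y_{j-1}=(\rho+1/\rho)y_j$, so

$$y_j=\frac{\rho^{-j}-\rho^j}{\rho^{-k}-\rho^k}.$$

Summation by parts gives $\pi_k=1-y_{k-1}=(1-\rho)c_k$.

Take $T>W$ and $f_t(x)=\frac\alpha2x^2$ for $t<T$. The last cost is either $\frac\alpha2x^2$ or $\frac l2(x-1)^2$, where $l\ge\alpha$.

In the first case $\mathrm{OPT}=0$, so an algorithm with a finite ratio plays $x_{T-W}=0$ almost surely. It cannot see $f_T$ in round $T-W$, so it does the same in the second case. In that case,

$$C(x)\ge\min_\xi\Big\{\frac{\pi_W}2\xi^2+\frac l2(\xi-1)^2\Big\}=\frac1{2(\pi_W^{-1}+l^{-1})},\qquad \mathrm{OPT}=\frac1{2(\pi_T^{-1}+l^{-1})}.$$

As $l,T\to\infty$, the quotient tends to $c_W$. ∎

### 3.2 Proof of Theorem 2

*Upper bound.* Adding constants to the costs changes neither the regret nor the algorithm of Section 2. So assume $\min f_t=0$, which gives $C(\theta)=S/2$.

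Simulate that algorithm to obtain $x_t$, and play

$$\tilde x_t=c^{-1}x_t+(1-c^{-1})\theta_t.$$

By convexity and Theorem 1,

$$C(\tilde x)-\mathrm{OPT}\le(1-c^{-1})\frac S2=\frac{(1+\rho)\rho^{2W-1}}{2(1+\rho^{2W-1})}S\le\rho^{2W-1}S.$$

*Lower bound.* Let $t_0=\lfloor T/2\rfloor$ and choose a uniformly random sign. Set

$$\theta_t=0\quad(t<t_0+W),\qquad \theta_{t_0+W-1+j}=\pm(1-\rho^j)\quad(j\ge1).$$

Then $S\le(1-\rho)/(1+\rho)$.

Take $H$ with $N=R=T$. The optimal trajectory is $x^*=\alpha H^{-1}\theta$. By Cauchy–Schwarz,

$$\mathrm{Reg}=\tfrac12(x-x^*)^\top H(x-x^*)\ge\frac{(x_{t_0}-x^*_{t_0})^2}{2(H^{-1})_{t_0t_0}}.$$

The decision $x_{t_0}$ is independent of the sign. So the numerator has expectation at least $|x^*_{t_0}|^2$.

Let $g_t=\rho^{|t-t_0|+1}/(1-\rho^2)$. Then $Hg$ is the $t_0$th unit vector, apart from two boundary entries of size $O(\rho^{T/2})$. Since $H\succeq\alpha I$, column $t_0$ of $H^{-1}$ is within $O(\rho^{T/2})$ of $g$ in Euclidean norm. Also $\|\theta\|\le\sqrt T$. Therefore, as $T\to\infty$,

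$$(H^{-1})_{t_0t_0}\to\frac\rho{1-\rho^2},\qquad |x^*_{t_0}|\to\alpha\sum_{j\ge1}\frac{\rho^{W+j}(1-\rho^j)}{1-\rho^2}=\frac{\rho^W}{(1+\rho)^2}.$$

Now multiply $\theta$ by $\sqrt{S_0(1+\rho)/(1-\rho)}$, so that $S\le S_0$. For one of the two signs, the expected regret is at least

$$(1-o(1))\frac{\rho^{2W-1}}{2(1+\rho)^2}S_0.$$

Since $\rho<1$, this exceeds $\frac18\rho^{2W-1}S_0$ for large $T$. ∎

## 4. Proof of Theorem 3

We return to general $\beta$. Auxiliary notation in this section is local.

If $l=\alpha$, then $r=\rho$ and $f_t-\frac\alpha2\|\cdot\|^2$ is affine. One gradient determines its slope, and the stage minimizer and proximal steps are projections onto $X$. Theorem 2 then applies.

Assume from now on that $L=l-\alpha>0$. Equation (2) is equivalent to

$$\alpha=\beta\frac{(1-r)^2}r+L\frac{(1-r)^2}{r(2-r)}.\tag{9}$$

### 4.1 A lifted problem

The function $\psi_t=f_t-\frac\alpha2\|\cdot\|^2$ is convex and $L$-smooth. Hence $\psi_t^*-\frac1{2L}\|\cdot\|^2$ is proper, closed and convex. Let $\chi_t$ be its conjugate. Conjugate duality gives the Moreau envelope representation

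$$\psi_t(x)=\min_w\Big\{\chi_t(w)+\frac L2\|x-w\|^2\Big\},\qquad \nabla\psi_t(z)\in\partial\chi_t\big(z-\nabla\psi_t(z)/L\big).\tag{10}$$

The algorithm never evaluates $\chi_t$.

Give each revealed stage two nodes $t$ and $t'$. Let $\varphi_t$ be the indicator function of $X$, and let $\varphi_{t'}=\chi_t$. Define the symmetric matrix $K$ by

$$\langle y,Ky\rangle=\sum_{t\text{ revealed}}\big(\alpha\|y_t\|^2+\beta\|y_t-y_{t-1}\|^2+L\|y_t-y_{t'}\|^2\big).$$

Once all stages are revealed, put $\widehat C(y)=\frac12\langle y,Ky\rangle+\sum_\nu\varphi_\nu(y_\nu)$, where $\nu$ ranges over all nodes. By (10), minimizing $\widehat C$ over the primed variables gives $C$ on $X^T$.

For each node $\nu$ we maintain a weight $A_\nu>0$, a point $\bar u_\nu\in\operatorname{dom}\varphi_\nu$ and an affine function $m_\nu$ satisfying

$$m_\nu(y)\le A_\nu\big(\varphi_\nu(y)-\varphi_\nu(\bar u_\nu)\big)\quad\text{for all }y.\tag{11}$$

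The potential is

$$\Psi(y)=\sum_\nu\Big(A_\nu\langle(Ky)_\nu,y_\nu-\bar u_\nu\rangle+m_\nu(y_\nu)\Big).$$

An *update* of $\nu$ with data $(\delta,u,h)$ adds $\delta$ to $A_\nu$, adds $\delta u$ to the product $A_\nu\bar u_\nu$, and adds $\delta\langle h,\cdot-u\rangle$ to $m_\nu$. The new potential is

$$\Psi'(y)=\Psi(y)+\delta\langle(Ky)_\nu+h,\;y_\nu-u\rangle.\tag{12}$$

Phase $s=1,\dots,T+W-1$ consists of the following steps, which are specified in Section 4.3.

1. If $s\le T$, *insert* stage $s$ with $A_s=r^{2W-3}$ and $A_{s'}=r^{2W-2}$.
2. Visit $t=s-1,\dots,s-W+1$ in this order, skipping indices outside $[1,T]$. At each visit, a *gradient update* raises $A_{t'}$ to $A_{t'}/r^2$. Then a *projection update* raises $A_t$ to $\min(1,A_t/r^2)$.
3. If $s\ge W$, play $x_{s-W+1}=\bar u_{s-W+1}$.

Each stage is visited $W-1$ times and ends with both weights equal to $1$. Throughout,

$$A_t/A_{t-1}\in[r^2,1]\quad(t\ge2),\qquad A_{t'}/A_t\in\{r,1,1/r\}.\tag{13}$$

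Just before a gradient update, $A_{t'}=rA_t$.

### 4.2 Convexity

Let $\mathcal Q(\xi)=\sum_\nu A_\nu\langle(K\xi)_\nu,\xi_\nu\rangle$ be the quadratic part of $\Psi$. Define

$$\mathcal R_t(a,b)=\frac{(1-r)^2}{r(2-r)}A_t\|a\|^2+\langle a-b,A_ta-A_{t'}b\rangle.$$

The coefficient of $\|a\|^2$ is $A_t/(r(2-r))$. Minimizing over $a$ and using (13) gives

$$\mathcal R_t(a,b)\ge A_{t'}\Big(1-\frac{(2-r)(1+r)^2}4\Big)\|b\|^2\ge\frac{(1-r)^2}2A_{t'}\|b\|^2.\tag{14}$$

The last step uses $4-(2-r)(1+r)^2=(1-r)^2(2+r)$.

Put $w_t=\sqrt{A_t}\,\xi_t$, with $\xi_0=0$ and $A_0=A_1$. By (13),

$$\langle\xi_t-\xi_{t-1},A_t\xi_t-A_{t-1}\xi_{t-1}\rangle\ge\|w_t-w_{t-1}\|^2-\frac{(1-r)^2}{2r}\big(\|w_t\|^2+\|w_{t-1}\|^2\big).$$

Summing over $t$ and using (9), we obtain

$$\mathcal Q(\xi)\ge\beta\sum_t\|w_t-w_{t-1}\|^2+L\sum_t\mathcal R_t(\xi_t,\xi_{t'}).\tag{15}$$

By (14) and (15), $\Psi$ always has a positive definite Hessian. Below, $\hat y$ denotes its current minimizer.

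### 4.3 The three operations

**Insertion.** Starting from $\vartheta_0=0$, compute

$$\vartheta_s=\Pi_X\big(\vartheta_{s-1}-\nabla f_s(\vartheta_{s-1})/l\big),\qquad d_s=\vartheta_s-\vartheta_{s-1}.$$

Let $h=\nabla\psi_s(\vartheta_{s-1})$ and $\omega=-ld_s-\nabla f_s(\vartheta_{s-1})$. The vector $\omega$ is normal to $X$ at $\vartheta_s$. Set

$$\bar u_s=\vartheta_s,\quad \bar u_{s'}=\vartheta_{s-1}-h/L,\quad m_s=A_s\langle\omega,\cdot-\bar u_s\rangle,\quad m_{s'}=A_{s'}\langle h,\cdot-\bar u_{s'}\rangle.$$

Then (11) holds at both nodes, by normality and (10).

If $s\ge2$, stage $s-1$ has not yet been visited, so $A_{s-1}=A_s$ and $\bar u_{s-1}=\vartheta_{s-1}$. Write $\Delta=y_s-y_{s-1}$, $a=y_s-\bar u_s$ and $b=y_{s'}-\bar u_{s'}$. Then

$$\alpha y_s+L(y_s-y_{s'})+\omega=\alpha a+L(a-b),\qquad L(y_{s'}-y_s)+h=L(b-a-d_s).$$

So the insertion adds to $\Psi$ the quantity

$$A_s\Big[\beta\langle\Delta,\Delta-d_s\rangle+\alpha\|a\|^2+L\langle a-b,a-rb\rangle-rL\langle d_s,b\rangle\Big].$$

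By (9) and (14), the two middle terms in the bracket sum to at least $\frac12rL(1-r)^2\|b\|^2$. Completing squares shows that insertion lowers $\min\Psi$ by at most

$$r^{2W-3}\Big(\frac\beta4+\frac L{2(1-r)^2}\Big)\|d_s\|^2.\tag{16}$$

**Gradient update at $t'$.** Let $B=A_{t'}/r^2$, so that $A_t=rB$ and $\delta=(1-r^2)B$. Use the data

$$z=\hat y_t+r^2(\bar u_{t'}-\hat y_{t'}),\qquad h=\nabla\psi_t(z),$$

$$p=\hat y_{t'}-\hat y_t+h/L,\qquad u=\hat y_{t'}-\frac p{1-r^2}.$$

The new average is $\bar u^+=r^2\bar u_{t'}+(1-r^2)u=z-h/L$. By (10), $h\in\partial\chi_t(\bar u^+)$. Hence

$$
\begin{aligned}
\delta\langle h,y-u\rangle&=\delta\langle h,y-\bar u^+\rangle+A_{t'}\langle h,\bar u_{t'}-\bar u^+\rangle\\
&\le\delta\chi_t(y)+A_{t'}\chi_t(\bar u_{t'})-B\chi_t(\bar u^+).
\end{aligned}
$$

Adding this to (11) shows that (11) is preserved.

For any $\xi$, write $a=\xi_t$ and $b=\xi_{t'}$. By (12), (14) and (15),

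$$
\begin{aligned}
\frac{\Psi'(\hat y+\xi)-\Psi(\hat y)}{LB}
&\ge\frac{(1-r)^2}{2-r}\|a\|^2+\langle a-b,ra-r^2b\rangle+\langle p+b-a,\;p+(1-r^2)b\rangle\\
&=\Big\|p+\frac{(2-r^2)b-a}2\Big\|^2+\frac{2+r}{4(2-r)}\big\|a-r(2-r)b\big\|^2.
\end{aligned}
$$

So $\min\Psi$ does not decrease.

**Projection update at $t$.** Let $M$ and $M'$ be the Hessians of the potential before and after the update. They do not depend on $u$ or $h$. Let $v$ minimize $v^\top Mv$ subject to $v_t=1$, and put

$$\gamma=\frac{v^\top Mv}\delta+(Kv)_t=\frac{v^\top(M+M')v}{2\delta}>0.$$

Use the data

$$u=\Pi_X\big(\hat y_t-(K\hat y)_t/\gamma\big),\qquad h=-(K\hat y)_t-\gamma(u-\hat y_t).$$

The vector $h$ is normal to $X$ at $u$, and the new average lies in $X$. So (11) is preserved.

Set $y^\circ_\nu=\hat y_\nu+v_\nu(u-\hat y_t)$. Since $y_t^\circ=u$, (12) gives $\Psi'(y^\circ)=\Psi(y^\circ)$. As in Lemma 6, $\nabla\Psi'(y^\circ)$ vanishes outside block $t$. In block $t$ it equals

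$$\delta\big[\gamma(u-\hat y_t)+(K\hat y)_t+h\big]=0.$$

Thus $y^\circ$ minimizes $\Psi'$, and again $\min\Psi$ does not decrease.

A phase has at most one insertion and $W-1$ visits. It therefore uses at most $W$ gradients and $W$ projections.

### 4.4 Conclusion

At the end all weights equal $1$. Let $y^*$ minimize $\widehat C$, and put $y=(y^*+\bar u)/2$. By (11) and convexity,

$$
\begin{aligned}
\min\Psi&\le\langle Ky,y-\bar u\rangle+\sum_\nu\big(\varphi_\nu(y_\nu)-\varphi_\nu(\bar u_\nu)\big)\\
&\le\tfrac12\big(\widehat C(y^*)-\widehat C(\bar u)\big)\le-\tfrac12\mathrm{Reg}.
\end{aligned}
$$

The potential starts at $0$, and only insertions can lower its minimum. By (16) and $(1-r)^{-2}\le(l+2\beta)/\alpha$,

$$\mathrm{Reg}\le r^{2W-3}\Big(\frac\beta2+\frac L{(1-r)^2}\Big)\sum_s\|d_s\|^2\le r^{2W-3}\,\frac{l(l+2\beta)}\alpha\sum_s\|d_s\|^2.\tag{17}$$

The map $x\mapsto\Pi_X(x-\nabla f_s(x)/l)$ is a $(1-\alpha/l)$-contraction with fixed point $\theta_s$. So the numbers $\varepsilon_s=\|\vartheta_{s-1}-\theta_s\|$, with $\varepsilon_0=0$, satisfy

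$$\varepsilon_s\le(1-\alpha/l)\varepsilon_{s-1}+\|\theta_s-\theta_{s-1}\|,\qquad \|d_s\|\le2\varepsilon_s.$$

The triangle inequality in $\ell^2$ gives $\sum_s\|d_s\|^2\le4(l/\alpha)^2S$. Substituting this into (17) proves Theorem 3. ∎
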